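\documentclass{article}
\usepackage[a4paper,hmargin=1.2in,vmargin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Definition}{\sc Definition}[section]
\newtheorem{Theorem}[Definition]{\sc Theorem}
\newtheorem{Proposition}[Definition]{\sc Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Definition]{\sc Remark}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Zn}{\mathbb{Z}/n\mathbb{Z}}
\newcommand{\N}{\mathbb{Z}_{\geq 0}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\amp}{\operatorname{amp}}
\newcommand{\ws}{w_q^{(s)}}

\title{Squares of Cyclic Codes: A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If a cyclic code has generating set $I$, then its Schur square has generating set $I+I$. Cascudo used this fact to determine the dimension and bound the minimum distance of the square, and constructed codes with good squares by means of restricted $q$-ary weights. In this paper both results are given simpler proofs. The first is read off from one polynomial identity, with no evaluation codes, extension of scalars or descent. The second depends on the subadditivity of restricted weights, whose original proof by cases and induction is replaced by one observation: performing all pending carries at once cannot increase the largest sum of $s$ consecutive entries.
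\end{abstract}

\section{Introduction}

Multiplying the words of a linear code $C$ in pairs, coordinate by coordinate, and taking the linear span produces a new code $C^{*2}$, its (Schur) square. Several cryptographic protocols call for codes of large dimension whose squares have large minimum distance, preferably over a small field.

Cascudo~\cite{Cas19} studied this question for cyclic codes of length $n$ coprime to the size $q$ of the field. His main theorem \cite[Theorems 3.3 and 3.7]{Cas19} turns it into a question about the sumset $I+I$ of a set $I\subseteq\Zn$. His main construction \cite[Theorems 5.9 and 5.10]{Cas19} then supplies good sets $I$ for $n=q^k-1$. The purpose of this paper is to prove these four statements in full, assuming only the textbook description of a cyclic code by its generator polynomial.

\subsection{Related work}

The description of products of cyclic codes by sumsets is traced in~\cite{Cas19} to Duursma and K\"otter~\cite{DK94}. In the language of linear recurring sequences it is older, see Zierler and Mills~\cite{ZM73}.

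The proof in~\cite{Cas19} presents the code as a subfield subcode of an evaluation code, using results of Bierbrauer~\cite{Bie02}. It then extends scalars, applies a lemma of Randriambololona~\cite{Ran15} on products of extended codes, and returns to the base field. Cascudo, Gundersen and Ruano~\cite{CGR20} adapt this proof to two different factors. Recently Lin~\cite{Lin26} treated constacyclic codes, using the discrete Fourier transform in place of evaluation codes and keeping the extension of scalars. Earlier, Mirandola~\cite{Mir12} had obtained the generator polynomial of $C^{*2}$ as a greatest common divisor of the products of one word with its shifts. The idea of looking at all such shifted products is also used here.

For the subadditivity of restricted weights, the only earlier proof we know of is the one in the appendix of~\cite{Cas19}.

\subsection{Applications}

In the multiparty computation protocol of~\cite{DZ13}, the distance $d(C^{*2})$ controls the chance that cheating goes unnoticed, and the rate of $C$ controls the communication cost. Further cryptographic uses are described in~\cite{Cas19}. The restricted weight codes also serve as constituents of the matrix-product codes in~\cite{CGR20}.

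\subsection{Overview of the results}

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:squares} proves the main theorem (Theorems~\ref{thm:product} and~\ref{thm:main}); the whole argument for the sumset formula is identity~\eqref{eq:key}. Section~\ref{sec:weights} proves subadditivity (Proposition~\ref{prop:sub}) and derives the parameters of the construction (Theorem~\ref{thm:construction}). Section~\ref{sec:remarks} compares the arguments with the earlier ones. The statements are known, apart from a slightly weaker hypothesis in the second part of Theorem~\ref{thm:construction}, and the contribution lies in the proofs.

\section{Preliminaries}\label{sec:prelim}

Let $q$ be a prime power and $n$ a positive integer coprime to $q$. Coordinates of words in $\Fq^n$ are indexed by $\Zn$. The minimum distance of a linear code $C$ is written $d(C)$, with $d(\{0\})=\infty$.

\subsection{Squares of codes}

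\begin{Definition}
For $a,b\in\Fq^n$ put $a*b=(a_tb_t)_{t\in\Zn}$. For linear codes $C,D\subseteq\Fq^n$, let $C*D$ be the $\Fq$-span of the words $a*b$ with $a\in C$ and $b\in D$, and let $C^{*2}=C*C$.
\end{Definition}

\subsection{Cyclic codes}

The shifts of a word $a$ are the words $a^{(u)}=(a_{t+u})_{t\in\Zn}$, and a linear code is cyclic if it is closed under shifts. Since $(a*b)^{(u)}=a^{(u)}*b^{(u)}$, a product of cyclic codes is cyclic.

Fix a primitive $n$-th root of unity $\beta$ and put $\fF=\Fq(\beta)$. A word $c$ is identified with the polynomial $c(X)=\sum_{t=0}^{n-1}c_tX^t$.

\begin{Definition}
The generating set of a cyclic code $C$ is
$$I(C)=\{i\in\Zn:\ c(\beta^i)\neq0\text{ for some }c\in C\}.$$
\end{Definition}

Recall \cite[Chapter 7]{MS77} that the cyclic codes are the ideals of $\Fq[X]/(X^n-1)$, that each is generated by a unique monic divisor $g$ of $X^n-1$, and that its dimension is $n-\deg g$. All codewords vanish at $\beta^i$ exactly when $g$ does. So the definition above is the usual one, and
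\begin{equation}\label{eq:standard}
g=\frac{X^n-1}{\prod_{i\in I(C)}(X-\beta^i)},\qquad \dim C=|I(C)|.
\end{equation}
A set $I\subseteq\Zn$ occurs as a generating set if and only if $qI=I$, this being the condition for $\prod_{i\in I}(X-\beta^i)$ to have coefficients in $\Fq$.

\section{Squares of cyclic codes}\label{sec:squares}

For $A,B\subseteq\Zn$, write $A+B$ for the set of sums $i+j$ with $i\in A$ and $j\in B$. It costs nothing to allow two different factors.

\begin{Theorem}\label{thm:product}
If $C,D\subseteq\Fq^n$ are cyclic codes, then $I(C*D)=I(C)+I(D)$.
\end{Theorem}

\begin{proof}
Fix $\ell\in\Zn$. For $a\in C$ and $b\in D$ consider the polynomial
$$P_{a,b}(Y)=\sum_{u=0}^{n-1}(a^{(u)}*b)(\beta^\ell)\,Y^u .$$
The words $a^{(u)}*b$, as $a,b,u$ vary, span $C*D$. Hence $\ell\in I(C*D)$ if and only if some $P_{a,b}$ is nonzero. Having degree less than $n$, the polynomial $P_{a,b}$ is nonzero if and only if it takes a nonzero value at one of the $n$ points $\beta^i$. These values are
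\begin{equation}\label{eq:key}
P_{a,b}(\beta^i)=\sum_{t,u\in\Zn}a_{t+u}\,\beta^{i(t+u)}\;b_t\,\beta^{(\ell-i)t}=a(\beta^i)\,b(\beta^{\ell-i}).
\end{equation}
Therefore $\ell\in I(C*D)$ if and only if there is an $i$ with $i\in I(C)$ and $\ell-i\in I(D)$.
\end{proof}

\begin{Definition}[\cite{Cas19}]
The amplitude $\amp A$ of $A\subseteq\Zn$ is the least $r\geq1$ such that some $r$ consecutive residues cover $A$.
\end{Definition}

The main theorem of~\cite{Cas19} now follows from the classical BCH bound, whose standard proof is included for completeness.

\begin{Theorem}\label{thm:main}
Let $C$ be a cyclic code with generating set $I$. Then
\begin{itemize}
\item $C^{*2}$ is cyclic, with generator polynomial $(X^n-1)/\prod_{\ell\in I+I}(X-\beta^\ell)$;
\item $\dim C=|I|$ and $\dim C^{*2}=|I+I|$;
\item $d(C)\geq n-\amp I+1$ and $d(C^{*2})\geq n-\amp(I+I)+1$.
\end{itemize}
\end{Theorem}

\begin{proof}
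Theorem~\ref{thm:product} gives $I(C^{*2})=I+I$, so the first two items are instances of~\eqref{eq:standard}. For the third, let $E$ be $C$ or $C^{*2}$ and let $r=\amp I(E)$. There is an $h$ such that all words of $E$ vanish at $\beta^{h+j}$ for $0\leq j<n-r$. If a nonzero $c\in E$ had support $T$ with $|T|\leq n-r$, then
$$\sum_{t\in T}(c_t\beta^{ht})(\beta^t)^j=0\qquad(0\leq j<|T|)$$
would give a nonzero solution of a square Vandermonde system with distinct nodes $\beta^t$, which is impossible.
\end{proof}

\begin{Remark}
In~\cite{Cas19} the first item is also phrased in terms of subfield subcodes. To translate, write a word $c\in\Fq^n$ by interpolation as $c_t=\sum_{j\in\Zn}f_j\beta^{jt}$ with $f_j\in\fF$. Summing geometric series gives $c(\beta^i)=nf_{-i}$. So the cyclic code with generating set $I$ consists of the words of $\Fq^n$ for which $f$ is supported on $-I$. This is the code denoted $\mathcal{B}(-I)|_{\Fq}$ there, and its square is therefore $\mathcal{B}(-(I+I))|_{\Fq}$.
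\end{Remark}

\section{Codes based on restricted weights}\label{sec:weights}

In this section $n=q^k-1$ and $1\leq s\leq k$, and $\Zn$ is identified with $\{0,\dots,n-1\}$. Vectors $x\in\N^k$ are indexed modulo $k$. Say that $x$ \emph{represents} $v\in\Zn$ if $\sum_{i=0}^{k-1}x_iq^i\equiv v\pmod n$, where entries $x_i\geq q$ are allowed. The \emph{window sums} of $x$ are
$$S_i(x)=x_i+x_{i+1}+\dots+x_{i+s-1}.$$

\begin{Definition}[\cite{Cas19}]
The $s$-restricted weight $\ws(t)$ of $t\in\Zn$ is the largest window sum of the vector $(t_0,\dots,t_{k-1})$ of base $q$ digits of $t$. For $s=k$ it is the sum of the digits, written $w_q(t)$.
\end{Definition}

The following is \cite[Proposition 5.3]{Cas19}.

\begin{Proposition}\label{prop:sub}
If $v=t+u$ in $\Zn$, then $\ws(v)\leq\ws(t)+\ws(u)$.
\end{Proposition}

\begin{proof}
We may assume $v\neq0$. Put $M=\ws(t)+\ws(u)$. The vector $(t_i+u_i)_i$ represents $v$ and has all window sums at most $M$. Among the vectors $x\in\N^k$ with these two properties, choose one with $\sum_ix_i$ minimal. Carry in all possible positions at once: let $e_i=1$ if $x_i\geq q$ and $e_i=0$ otherwise, and set
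$$y_i=x_i-qe_i+e_{i-1}.$$
Then $y\in\N^k$, and $y$ represents $v$ because $q^k\equiv1\pmod n$. Adding the inequalities $y_j\leq x_j+e_{j-1}-e_j$ for $j=i+1,\dots,i+s$ gives
$$S_{i+1}(y)\leq S_{i+1}(x)+e_i-e_{i+s}.$$
If $e_i\leq e_{i+s}$, the right side is at most $M$. Otherwise $x_i\geq q>x_{i+s}$, and the right side is
$$S_{i+1}(x)+1\leq S_{i+1}(x)+x_i-x_{i+s}=S_i(x)\leq M.$$
So $y$ has both properties too. As $\sum_iy_i=\sum_ix_i-(q-1)\sum_ie_i$, minimality forces every $e_i$ to vanish. Thus every $x_i$ is a digit. The integer $\sum_ix_iq^i$ then lies in $[0,n]$ and is congruent to $v\neq0$, so it equals $v$. Hence $x$ is the digit vector of $v$, and $\ws(v)\leq M$.
\end{proof}

\begin{Definition}[\cite{Cas19}]
For an integer $m\geq0$ let
\begin{gather*}
W_{k,s,m}=\{t\in\Zn:\ws(t)\leq m\},\qquad N_{k,s,m}=|W_{k,s,m}|,\qquad B_{k,s,m}=\max W_{k,s,m},\\
\widehat B_{k,s,2m}=\max\{t\in W_{k,s,2m}:\ w_q(t)\leq2\lfloor mk/s\rfloor\}.
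\end{gather*}
\end{Definition}

Multiplication by $q$ in $\Zn$ rotates the digits. Consequently $W_{k,s,m}$ and $W_{k,s,m}\setminus\{0\}$ are generating sets of cyclic codes.

\begin{Theorem}\label{thm:construction}
Let $C$ and $C_0$ be the cyclic codes with generating sets $W_{k,s,m}$ and $W_{k,s,m}\setminus\{0\}$. Then
$$\dim C=N_{k,s,m},\qquad d(C)\geq n-B_{k,s,m},\qquad d(C^{*2})\geq n-\widehat B_{k,s,2m}.$$
If moreover $2\lfloor mk/s\rfloor<k(q-1)$, then
$$\dim C_0=N_{k,s,m}-1,\qquad d(C_0)\geq n-B_{k,s,m}+1,\qquad d(C_0^{*2})\geq n-\widehat B_{k,s,2m}+1.$$
\end{Theorem}

\begin{proof}
Write $W=W_{k,s,m}$ and let $t,u\in W$. The $k$ window sums of $t$ add up to $s\,w_q(t)$, so $w_q(t)\leq\lfloor mk/s\rfloor$, and the same holds for $u$. Proposition~\ref{prop:sub}, applied with window lengths $s$ and $k$, gives $\ws(t+u)\leq2m$ and $w_q(t+u)\leq2\lfloor mk/s\rfloor$. Hence
$$W\subseteq\{0,\dots,B_{k,s,m}\},\qquad W+W\subseteq\{0,\dots,\widehat B_{k,s,2m}\},$$
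and Theorem~\ref{thm:main} yields the claims about $C$.

If $t,u$ are nonzero and $t+u=0$ in $\Zn$, then $u=n-t$ has digits $q-1-t_i$, so $w_q(t)+w_q(u)=k(q-1)$. The additional hypothesis excludes this. Thus $0$ can be dropped from both intervals when $W$ is replaced by $W\setminus\{0\}$, and Theorem~\ref{thm:main} yields the claims about $C_0$.
\end{proof}

The second part is stated in~\cite{Cas19} under the hypothesis $2\lfloor mk/s\rfloor<k$, which implies the one above.

\begin{Remark}
The numbers $N_{k,s,m}$ can be computed by counting walks, as in~\cite{Cas19}, and no change to that step is proposed. Suppose $s\geq2$ and $m<s(q-1)$. Take the strings of $s-1$ digits as vertices of a directed graph, with an edge from $(x_1,\dots,x_{s-1})$ to $(x_2,\dots,x_s)$ whenever $x_1+\dots+x_s\leq m$. Sliding a window once around the digits of $t$ identifies $W_{k,s,m}$ with the closed walks of length $k$. So $N_{k,s,m}$ is the trace of the $k$-th power of the adjacency matrix.
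\end{Remark}

\section{Remarks and comparisons}\label{sec:remarks}

The proofs of the sumset formula in \cite{Cas19,CGR20,Lin26} determine the product code over $\fF$ first. For this they identify the whole $\fF$-span of each factor by a dimension count, multiply these spans, use that extension of scalars commutes with products, and descend to $\Fq$. The proof of Theorem~\ref{thm:product} needs none of these steps, since it only asks whether one given root of unity is a common zero of the product code. Its sole tool is that a nonzero polynomial of degree less than $n$ has fewer than $n$ roots, and it gives both inclusions together.

Identity~\eqref{eq:key} is a form of the classical convolution theorem for the discrete Fourier (Mattson--Solomon) transform \cite[Chapter 8]{MS77}. Indeed, summing it over $i$ gives
$$n\,(a*b)(\beta^\ell)=\sum_{i\in\Zn}a(\beta^i)\,b(\beta^{\ell-i}),$$
which is the version used in \cite[Proposition 4]{Lin26}. This version shows at once that $I(C*D)\subseteq I(C)+I(D)$, but for the converse one has to rule out cancellation in the sum. In~\eqref{eq:key} the terms appear one at a time, so nothing can cancel. The closest earlier argument we know of is the proof of \cite[Theorem 14]{Lin26}, which extends Mirandola's formula by examining the transforms of shifted products. It does so after extending scalars, and with the sumset formula already in hand.

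The proof of Proposition~\ref{prop:sub} in~\cite{Cas19} follows the carries into and out of a heaviest window of $v$. This leads to four cases, the last of which requires two nested claims and an induction over the digits. Above, it is enough to compare a window with its neighbour. Cyclic carries are a standard tool for weight inequalities, see for instance~\cite{HX01}, and updating all positions simultaneously is familiar from parallel chip-firing~\cite{Pri94}. The point here is that this update preserves a bound on the window sums, which a single carry does not. For example, take $q=2$, $k=6$, $s=3$ and $t=u=9$, so that $M=2$. One carry turns $(2,0,0,2,0,0)$ into $(0,1,0,2,0,0)$, which has a window sum equal to $3$, whereas both carries together give $(0,1,0,0,1,0)$.

\end{document}
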